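\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\RC{{\cal R}}
\def\one{{\mathbf 1}}
\def\ord{\mathrm{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
\title{Rank of divisors on tropical linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the rank of a divisor, in the sense of Baker--Norine and
Cartwright, fails the asymptotic Riemann-Roch inequality on compact tropical
manifolds of every dimension $n\ge 3$, and that it fails by an arbitrarily
large factor. We also determine the inequality that survives on Bergman fans:
in every dimension $n\ge2$, the least possible value of $h^0$ for the $m$-th
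multiple of the hyperplane class is $\binom{m+2}{2}$, the value for a plane.
\end{abstract}

\section{Introduction}

The Riemann-Roch theorems for graphs~\cite{BN} and for tropical
curves~\cite{GK,MZ} are statements about the rank of a divisor, an invariant
defined by interpolation. Cartwright~\cite{Car} carried this definition over to
all dimensions: $h^0(D)$ is the least size of a set of points that is contained
in no effective divisor equivalent to $D$. On a curve, $h^0(D)$ is the rank of
$D$ increased by one. Extending the Riemann-Roch theorem to higher dimensions is
a basic open problem of the subject, see for instance the introductions
of~\cite{Sumi1,Tsu}. The following results suggest that such an extension should
exist.
\begin{itemize}
\item Cartwright~\cite{Car} proved that, for a suitable degeneration, $h^0$ of a
specialized divisor is at least the dimension of the space of sections on the
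general fiber. So tropical varieties that come from algebraic geometry inherit
lower bounds from the classical theorem.
\item In the same paper he conjectured a Riemann-Roch inequality for tropical
surfaces. Sumi verified it for tropical abelian surfaces~\cite{Sumi1} and for
smooth tropical toric surfaces~\cite{Sumi2}.
\item Botero, K\"uronya and Vital~\cite{BKV} developed the asymptotic form of the
theory in dimension one, where the volume of a divisor is governed by its degree.
\end{itemize}
The least that one would ask of a Riemann-Roch theorem on an $n$-dimensional
compact tropical manifold is its asymptotic form: an ample divisor $A$ should
satisfy
\begin{equation}\label{eq:arr}
h^0(mA)\ \ge\ (1-o(1))\,\frac{A^n}{n!}\,m^n\qquad\text{as } m\to\infty .
\end{equation}

We answer the problem in the negative for this notion of rank and every $n\ge3$.
Inequality~\eqref{eq:arr} is false, and it stays false if $1/n!$ is replaced by
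any positive constant (Corollary~\ref{cor-ample}). The counterexamples are
compactified Bergman fans of paving matroids (Theorem~\ref{thm-few}). We then
find the optimal lower bound for multiples of the hyperplane class on a Bergman
fan (Theorem~\ref{thm-bounds}).

Our lower bound adapts a device from the work of Hladk\'y, Kr\'al' and Norine~\cite{HKN} on
curves. They compute the rank from finite data: slopes are bounded, the
points that witness the rank are moved to the branching points (see
also~\cite{Luo}), and a linear ordering of points, an \emph{alignment}, serves as
a certificate. In higher dimensions the role of the branching points is played by
the flats of the matroid. For the upper bounds we move test points out along the
ray of a flat, where they turn into orders of vanishing. For the lower bound we
use alignments of the vertices of a fine subdivision.

\subsection{Overview and notation}

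Throughout, $M$ is a simple matroid of rank $n+1\ge3$ on a ground set $E$, and $m$
is a positive integer. For $F\subseteq E$, let $e_F\in\RR^E$ be the indicator vector
of $F$. Put
\[
X_M=\bigl\{x\in\RR^E:\ \{e\in E: x_e\ge c\}\text{ is a flat for every }c\in\RR\bigr\}.
\]
The quotient $X_M/\RR e_E$ is the \emph{Bergman fan} of $M$~\cite{AK}, a tropical
linear space of dimension $n$. Its closure $\overline X_M$ in the tropical
permutohedral toric variety is a compact tropical manifold with one boundary
divisor for each proper non-empty flat. The hyperplane class $H$ on
$\overline X_M$ satisfies $H^n=1$.

A maximal chain of flats
$\emptyset=F_0\subset F_1\subset\dots\subset F_{n+1}=E$ determines a
\emph{chamber} of $X_M$. It consists of the points $x$ that take a constant value
$y_i$ on each \emph{layer} $F_i\setminus F_{i-1}$, with $y_1\ge\dots\ge y_{n+1}$. We
say that this chamber passes \emph{through} each $F_i$. Its face $y_i=y_{i+1}$ is a
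\emph{wall of type $i$}. The chambers that contain this wall correspond to the flats
strictly between $F_{i-1}$ and $F_{i+1}$. A point of a chamber or of a wall is
\emph{general} if it avoids finitely many polyhedra of smaller dimension.

Let $\psi:X_M\to\RR$ be continuous and piecewise affine. Its \emph{exponent} at a general
point of a chamber is the vector $w=(w_1,\dots,w_{n+1})$ with
$w_i=\partial\psi/\partial y_i$. The derivative of $\psi$ in the direction $e_{F_j}$ is
then $\partial_{F_j}\psi=w_1+\dots+w_j$. At a general point of a wall, $\psi$ has one
exponent $w(\sigma)$ for each adjacent chamber $\sigma$. If the wall has type $i$, then
$w_i(\sigma)+w_{i+1}(\sigma)$ is a derivative along the wall and does not depend on
$\sigma$. We call $\psi$ a \emph{section of degree $m$} if the following holds.
\begin{itemize}
\item[(S1)] On each chamber, $\psi$ is the minimum of finitely many affine functions
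with integer exponents.
\item[(S2)] At a general point of a wall of type $i$, we have
$\sum_\sigma w_i(\sigma)\le w_i+w_{i+1}$, where $\sigma$ ranges over the chambers
containing the wall.
\item[(S3)] We have $\psi(x+te_E)=\psi(x)+mt$, and $\psi(x)-m\min_e x_e$ is bounded from below.
\end{itemize}
Conditions (S1) and (S2) say that the divisor of $-\psi$ on $X_M$, in the sense
of~\cite{AR}, is effective. Condition (S3) says that this divisor has class $mH$
once boundary divisors are added to it with non-negative coefficients. Thus sections
describe the complete linear system $|mH|$ on $\overline X_M$. All tropical
rational functions are admitted here, and not only restrictions of tropical polynomials.

Let $Z(\psi)$ be the support of the divisor of $-\psi$, that is, the closure of the
set where $\psi$ bends inside a chamber or where (S2) is strict. We say that $\psi$
\emph{passes through} the points of $Z(\psi)$. For a set $\RC$ of sections, $h(\RC)$ is
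the least size of a set of rational points of $X_M$ such that no member of $\RC$
passes through all of them. In particular, $h(\emptyset)=0$. Following
\cite[Definition~3.1]{Car}, we put $h^0(M,m)=h(\RC)$, where $\RC$ is the set of all
sections of degree $m$. Our results remain true, with the same proofs, if the
points are not required to be rational.

\begin{theorem}\label{thm-few}
For all $n\ge3$ and $k\ge2$, there is a simple matroid $M=M_{n,k}$ of rank $n+1$ such that
\begin{enumerate}
\item[(a)] $\displaystyle\limsup_{m\to\infty}\frac{h^0(M,m)}{m^n/n!}\le\frac{n(n+1)^{n-1}}{k^{n-2}}$, and
\item[(b)] $h^0(M,m)=\binom{m+2}{2}$ for every $m<k$.
\end{enumerate}
\end{theorem}

For instance, in dimension three the bound in (a) is $48/k$, while the
Riemann-Roch prediction is $1$. Since $H$ is nef and big but in general not ample on
$\overline X_M$, we record the consequence for~\eqref{eq:arr} separately.

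\begin{corollary}\label{cor-ample}
For all $n\ge3$ and $\varepsilon>0$, there is an ample divisor $A$ on a compact
tropical manifold of dimension $n$ such that $h^0(mA)\le\varepsilon A^nm^n$ for all
large $m$.
\end{corollary}

The value in Theorem~\ref{thm-few}(b) is the smallest possible one.

\begin{theorem}\label{thm-bounds}
Every simple matroid $M$ of rank $n+1\ge3$ satisfies
\[
\binom{m+2}{2}\ \le\ h^0(M,m)\ \le\ \binom{m+n}{n}.
\]
For all $n$ and $m$, each of the two bounds is attained.
\end{theorem}

Section~\ref{sec-orders} contains the basic facts on sections. The upper bounds are
proved in Section~\ref{sec-few}, and the lower bound in Section~\ref{sec-lower}.

\subsection{Related failures of linear algebra in matroids}

Several earlier results show that non-realizable matroids lack properties of
projective space. Our matroids are modelled on the V\'amos matroid~\cite{Oxley}.
Wang~\cite{Wang} showed that incidence properties of linear subspaces can fail
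inside a tropical linear space, which concerns the case $m=1$ of our problem.
Draisma and Rinc\'on~\cite{DR} found a Bergman fan that is not the variety of a
tropical ideal, and Guth and Suk~\cite{GS} showed that the joints theorem, whose
proof rests on interpolation by polynomials, fails for matroids. Amini,
Piquerez and Wu~\cite{APW} gave a counterexample to a tropical Calabi-Yau
theorem. To our knowledge, none of these works bounds $h^0(mA)$ for large $m$.
Cartwright~\cite{Car} has an example of a tropical surface on which $h^0(mD)$ grows at most
linearly for every $D$. That example is an analogue of a Hopf surface, which is not
projective, so it does not bear on~\eqref{eq:arr}.

\section{Exponents, orders, and limits of sections}\label{sec-orders}

Inside a chamber, we can \emph{raise $y_{i+1}$ to $y_i$} while keeping the other
coordinates fixed. This moves a general point along a segment to a general point of a wall
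of type $i$. The next lemma will be used three times.

\begin{lemma}\label{lm-prop}
Let $F\subset F'$ be flats of ranks $j<j'$, and let $\Omega$ be a relatively open
subset of the union of the chambers through $F$ and $F'$. Assume that raising
$y_{i+1}$ to $y_i$ does not leave $\Omega$ for $j<i<j'$. If a function satisfies
{\rm(S1)}, {\rm(S2)} and $w_{j+1}\ge0$ on $\Omega$, then $w_i\ge0$ on $\Omega$ for all $j<i\le j'$.
\end{lemma}

\begin{proof}
Assume that $w_i\ge0$ on $\Omega$, where $j<i<j'$. Take a general point of $\Omega$ in a
chamber $\sigma$, and raise $y_{i+1}$ to $y_i$. By concavity, $w_{i+1}$ does not
increase along the way. At the wall, (S2) gives
$w_{i+1}(\sigma)\ge\sum_{\sigma'\ne\sigma}w_i(\sigma')\ge0$.
\end{proof}

\begin{corollary}\label{cor-exp}
Every exponent of a section of degree $m$ is a vector of non-negative integers with sum $m$.
\end{corollary}

\begin{proof}
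On a half-line in the direction $e_{F_1}$, a section is concave and bounded from
below, so $w_1\ge0$. Apply Lemma~\ref{lm-prop} with $F=\emptyset$, $F'=E$ and
$\Omega=X_M$. The sum equals $m$ by (S3).
\end{proof}

The \emph{order} of a section $\psi$ along a flat $F$ is the integer
\[
\ord_F\psi=\lim_{t\to\infty}\psi(te_F)/t .
\]
Thus $\ord_\emptyset\psi=0$ and $\ord_E\psi=m$. By (S1), $\ord_F\psi$ is the least value of
$\partial_F\psi$ on any chamber through $F$. If $F$ has rank $j$ with $1\le j\le n$,
let $\Omega_F$ be the set of points of the chambers through $F$ that satisfy
\[
y_j-y_{j+1}>C\bigl(1+(y_1-y_j)+(y_{j+1}-y_{n+1})\bigr),
\]
where the constant $C$ is so large that $\partial_F\psi=\ord_F\psi$ on $\Omega_F$. Such a
constant exists by (S1). Put also $\Omega_\emptyset=X_M$. Raising $y_{i+1}$ to $y_i$
does not leave $\Omega_F$ when $i>j$.

The following lemma is a form of B\'ezout's theorem.

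\begin{lemma}\label{lm-bezout}
Let $\psi$ be a section of degree $m$ and let $F\ne E$ be a flat. Then
$\ord_G\psi\ge\ord_F\psi$ for every flat $G\supset F$, and
\[
\sum_{G\text{ covers }F}(\ord_G\psi-\ord_F\psi)\ \le\ m-\ord_F\psi .
\]
\end{lemma}

\begin{proof}
On a chamber through $F$ and $G$, Corollary~\ref{cor-exp} gives
$\partial_G\psi\ge\partial_F\psi\ge\ord_F\psi$. This proves the first claim.

Let $j$ be the rank of $F$. For each flat $G$ covering $F$, choose an element
$g(G)\in G\setminus F$, and put
\[
\psi'(x)=\psi(x)-\sum_{G}(\ord_G\psi-\ord_F\psi)\,x_{g(G)} .
\]
Coordinate functions satisfy (S2) with equality, so $\psi'$ satisfies (S1) and (S2).
In a chamber through $F$, the only chosen element in the layer $F_{j+1}\setminus F$ is
$g(F_{j+1})$. Since $\partial_F\psi=\ord_F\psi$ on $\Omega_F$, the exponent $w'$ of $\psi'$
satisfies there
\[
w'_{j+1}=\partial_{F_{j+1}}\psi-\ord_{F_{j+1}}\psi\ge0 .
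\]
By Lemma~\ref{lm-prop}, we have $w'_i\ge0$ on $\Omega_F$ for all $i>j$. The sum of these
$w'_i$ is the right-hand side of the desired inequality minus its left-hand side.
\end{proof}

By Corollary~\ref{cor-exp}, the sections of degree $m$ are uniformly Lipschitz. Hence every
sequence of them, normalized by $\psi(0)=0$, has a locally uniformly convergent
subsequence.

\begin{lemma}\label{lm-limit}
Let $\psi$ be a locally uniform limit of sections $\psi_a$ of degree $m$. Then $\psi$ is a
section of degree $m$. If $\ord_F\psi_a\ge J$ for all $a$, then $\ord_F\psi\ge J$. If
$p_a\in Z(\psi_a)$ and $p_a\to p$, then $p\in Z(\psi)$.
\end{lemma}

\begin{proof}
The exponents lie in a fixed finite set of non-negative vectors, so $\psi$ satisfies (S1)
and (S3). Consider a general point of a wall of type $i$. Slopes are integers and
the functions are concave on chambers. Therefore, near this point and for large $a$, the derivatives
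of $\psi_a$ along the wall equal those of $\psi$, and each $w_i(\sigma)$ is at least as
large for $\psi_a$ as for $\psi$. This gives (S2). The condition $\ord_F\psi\ge J$ is
equivalent to $\psi(te_F)\ge\psi(0)+Jt$ for all $t\ge0$, and so it passes to the limit.

Suppose that $p\notin Z(\psi)$. Choose $\eta>0$ so that distinct coordinates of $p$ differ by more
than $4\eta$ and $Z(\psi)$ misses the open ball of radius $2\eta$ about $p$ in the
maximum norm. On this ball $\delta=\psi_a-\psi$ satisfies (S1) and (S2), and
$|\delta|<\eta/2$ for large $a$. Let $\Omega\subseteq X_M$ be the open ball of radius $\eta$ about $p$.

From a point of $\Omega$ we can move a distance $\eta$ in any direction $e_{F_i}$ of its
chamber. By concavity $\partial_{F_i}\delta>-1$, and so $\partial_{F_i}\delta\ge0$ on $\Omega$.
If $F_i$ is one of the flats $\{e:p_e\ge c\}$, then we can also move backwards, and
$\partial_{F_i}\delta=0$. Let $F\subset F'$ be two consecutive flats of this form, of
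ranks $j<j'$. The exponents of $\delta$ on $\Omega$ satisfy $w_{j+1}\ge0$ and
$w_{j+1}+\dots+w_{j'}=0$. By Lemma~\ref{lm-prop}, $w_{j+1},\dots,w_{j'}$ all vanish. Hence $\delta$ is constant
on $\Omega$ and $Z(\psi_a)$ misses $\Omega$, a contradiction.
\end{proof}

\section{Linear spaces with few sections}\label{sec-few}

We first show that an order of vanishing can be enforced by a controlled number
of points. A set of sections of degree $m$ is \emph{closed} if it is closed under adding
constants and under locally uniform limits. The forest in the next proof is the
usual device for points in tropically general position, as in~\cite{Mik}.

\begin{lemma}\label{lm-trade}
Let $\RC$ be a closed set of sections of degree $m$, let $\sigma$ be a chamber through a
flat $F$, and let $J$ be an integer. Let $S$ be the set of exponents with
$\partial_F<J$ that members of $\RC$ have on $\sigma$. Then
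$\RC'=\{\psi\in\RC:\ord_F\psi\ge J\}$ is closed, and
\[
h(\RC)\le h(\RC')+|S| .
\]
\end{lemma}

\begin{proof}
The set $\RC'$ is closed by Lemma~\ref{lm-limit}. If $S$ is empty, then $\RC'=\RC$, so let
$s=|S|\ge1$. Choose rational points $q_1,\dots,q_s$ in the interior of $\sigma$ such that
$\sum_{i\in I}u_i\cdot q_i\neq0$ whenever $I\neq\emptyset$ and each $u_i$ is a non-zero difference of two
exponents of degree $m$. Here points are written in the coordinates $y_1,\dots,y_{n+1}$. Only finitely many hyperplanes have
to be avoided.

Suppose that $\psi\in\RC$ passes through all the points $q_i+te_F$, for some $t\ge0$.
At each of them two affine pieces of $\psi$ with distinct exponents meet. Joining these two
exponents by an edge, we get a multigraph with $s$ edges. A cycle in it would give
differences $u_i$ with $\sum u_i=0$ and $\sum u_i\cdot(q_i+te_F)=0$, contrary to the choice of
the points. So the multigraph is a forest, and it has at least $s+1$ vertices. One
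of them is not in $S$. Thus for some $i$ an affine piece with $\partial_F\ge J$ attains the minimum at
$q_i+te_F$. By concavity,
\begin{equation}\label{eq:grow}
\psi(q_i+t'e_F)\ge\psi(q_i)+Jt'\qquad\text{for all }0\le t'\le t .
\end{equation}

Let $P$ be a set of $h(\RC')$ rational points through which no member of $\RC'$ passes.
If $h(\RC)>|P|+s$, then for every positive integer $t$ some $\psi_t\in\RC$ passes through $P$
and through all the points $q_i+te_F$. Pass to a subsequence along which the index $i$
in~\eqref{eq:grow} is constant and the normalized sections $\psi_t$ converge. The limit lies in
$\RC$, passes through $P$ by Lemma~\ref{lm-limit}, and has order at least $J$ along $F$
by~\eqref{eq:grow}. This contradicts the choice of $P$.
\end{proof}

Taking $J=m+1$ in Lemma~\ref{lm-trade}, we get $\RC'=\emptyset$. By
Corollary~\ref{cor-exp}, this proves that
\begin{equation}\label{eq:upper}
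h^0(M,m)\le\binom{m+n}{n}.
\end{equation}

We now construct $M_{n,k}$. Its ground set is the disjoint union of
\begin{itemize}
\item a set $T$ with $k+n-2$ elements,
\item blocks $B_1,\dots,B_k$, and
\item blocks $C_{L,1},\dots,C_{L,k}$ for every $(n-1)$-element subset $L$ of $T$,
\end{itemize}
where each block has $n-1$ elements. Call the sets
\[
B_i\cup B_{i'}\quad(i\ne i'),\qquad B_i\cup C_{L,a},\qquad C_{L,a}\cup L
\]
\emph{large}. Each of them has $2n-2\ge n+1$ elements, since $n\ge3$. The intersection of two distinct large
sets is a block or a subset of some $L$, so it has at most $n-1$
elements. Therefore the large sets, together with the $n$-element sets contained in no large
set, are the hyperplanes of a paving matroid of rank $n+1$~\cite[Section~2.1]{Oxley}.
This matroid is $M_{n,k}$. Every set of at most $n-1$ elements is a flat of it.

If the elements are pictured as hyperplanes of a projective space, then the blocks and
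the sets $L$ are lines. The lines $B_i$ meet pairwise, each $C_{L,a}$ meets all of
them, and $L$ meets $k$ of the lines $C_{L,a}$. In a true projective space all these lines
would lie in one plane. Here they do not, but sections behave as if they did.

\begin{lemma}\label{lm-burn}
Let $J=(n+1)\lfloor m/k\rfloor+1$. No section of degree $m$ on $X_{M_{n,k}}$ has order at
least $J$ along all of $B_1,\dots,B_k$.
\end{lemma}

\begin{proof}
Put $c=\lfloor m/k\rfloor$. By Lemma~\ref{lm-bezout}, if $k$ flats covering a flat $F$ have
order at least $J'$, then $k(J'-\ord_F\psi)\le m$, and so $\ord_F\psi\ge J'-c$.

Suppose that $\psi$ has order at least $J$ along every $B_i$, and hence along every
hyperplane $B_i\cup C_{L,a}$. Then it has order at least $J-c$ along every $C_{L,a}$, and hence
along every $C_{L,a}\cup L$. So it has order at least $J-2c$ along every $(n-1)$-element
subset of $T$. A subset of $T$ with at most $n-2$ elements is covered by at least $k$ subsets
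of $T$. After $n-1$ further steps we arrive at
$0=\ord_\emptyset\psi\ge J-(n+1)c=1$, which is absurd.
\end{proof}

When $J=1$, each of the lines $B_i$ is cheaper to enforce than the previous one.

\begin{lemma}\label{lm-seed}
Let $0\le i<k$, let $B=B_{i+1}$, and let $\sigma$ be a chamber through $B$ and through a
hyperplane $B\cup C_{L,a}$. Let $\psi$ be a section of degree $m$ with positive order along
$B_1,\dots,B_i$. Then every exponent $w$ of $\psi$ on $\sigma$ with $\partial_B=0$ has the form
$(0,\dots,0,w_n,m-w_n)$ with $0\le w_n\le m-i$.
\end{lemma}

\begin{proof}
In view of Corollary~\ref{cor-exp}, only the bound $w_n\le m-i$ needs a proof. All affine
pieces of $\psi$ have $\partial_B\ge0$. So the piece with exponent $w$ remains minimal when we
move in the direction $e_B$, and $w$ occurs at a general point of $\Omega_B$. Raise $y_{n+1}$ to
$y_n$ from there. Along the way $\partial_B\psi=0$, so $w_n+w_{n+1}=m$, and $w_n$ does not decrease.
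At the wall, (S2) reads $\sum_G\partial_G\psi\le m$, where $G$ ranges over the hyperplanes
containing $B$. The $i$ hyperplanes $B\cup B_1,\dots,B\cup B_i$ have positive order, so each of them contributes
at least one. The hyperplane of $\sigma$ contributes at least $w_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-few}]
Let $J$ be as in Lemma~\ref{lm-burn}. Starting from the set of all sections of degree $m$,
apply Lemma~\ref{lm-trade} to $B_1,\dots,B_k$ in turn. The set that remains is empty by
Lemma~\ref{lm-burn}. Each $B_i$ has rank $n-1$, and there are at most $\binom{J+n-2}{n-1}(m+1)$ exponents with
$w_1+\dots+w_{n-1}<J$. Hence
\[
h^0(M,m)\le k\binom{J+n-2}{n-1}(m+1)=(1+o(1))\,\frac{(n+1)^{n-1}}{k^{n-2}\,(n-1)!}\,m^n ,
\]
which is (a). If $m<k$, then $J=1$, and with the chambers of Lemma~\ref{lm-seed} we obtain
\[
h^0(M,m)\le\sum_{i=0}^{k-1}\max\{0,m+1-i\}=\binom{m+2}{2}.
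\]
The reverse inequality in (b) is the lower bound of Theorem~\ref{thm-bounds}, which is proved
independently in Section~\ref{sec-lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-ample}]
Let $M=M_{n,k}$. The permutohedral variety is an iterated blow-up of a projective space, so it has
an ample class $A_0=qH-\Delta$ with $\Delta$ an effective boundary divisor. Let $A$ be the
restriction of $A_0+qH$ to $\overline X_M$. Products of nef toric classes have non-negative
degree on the Bergman fan, so $A^n\ge q^n$. Adding $m\Delta$ turns a member of $|mA|$ into a member of
$|2qmH|$ with the same finite part. Hence $h^0(mA)\le h^0(M,2qm)$, and by
Theorem~\ref{thm-few}(a) this is at most $\varepsilon q^nm^n$ for large $m$, provided that $k$ is large
in terms of $n$ and $\varepsilon$.
\end{proof}

\section{Alignments and the lower bound}\label{sec-lower}

We deduce the lower bound from the case of planes, where it is an instance of the
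inequality conjectured in~\cite{Car}.

\begin{proposition}\label{prop-plane}
Let $N$ be a simple matroid of rank three. Given fewer than $\binom{m+2}{2}$ rational points in the
interiors of chambers of $X_N$, some section of degree $m$ passes through all of them.
\end{proposition}

\subsection{Reducing linear spaces to planes}

\begin{proof}[Proof of Theorem~\ref{thm-bounds}, assuming Proposition~\ref{prop-plane}]
Call the flats of $M$ of rank $n-1$ \emph{lines}, and those of rank $n$ \emph{points}. Every point
is incident with at least two lines, but not with all of them, and two lines are incident with
at most one common point. For each pair of lines without a common point, add a new point incident
with just these two. We obtain a simple matroid $N$ of rank three whose elements are the lines and
whose flats of rank two are the old and the new points. One may think of $N$ as a generic
projection of $M$ to a plane.

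Define $\pi:X_M\to X_N$ by mapping the chamber of $F_0\subset\dots\subset F_{n+1}$ to the chamber of the
incident pair $(F_{n-1},F_n)$ via
\[
(y_1,\dots,y_{n+1})\mapsto(y_{n-1},y_n,y_{n+1}).
\]
These maps agree on common faces. If $\psi$ is a section of degree $m$ on $X_N$, then $\psi\circ\pi$ has
the exponents of $\psi$ preceded by $n-2$ zeros, so it satisfies (S1) and (S3). At a wall of type
at most $n-2$, the left-hand side of (S2) is zero and the right-hand side is non-negative. At a wall of type
$n-1$ or $n$, condition (S2) follows from (S2) for $\psi$ by omitting some non-negative terms on the left. So
$\psi\circ\pi$ is a section. It passes through an interior point $p$ of a chamber whenever $\psi$
passes through $\pi(p)$.

By Proposition~\ref{prop-plane}, any set of fewer than $\binom{m+2}{2}$ rational interior points of
chambers of $X_M$ therefore lies on a section. Such points are dense in $X_M$, and
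Lemma~\ref{lm-limit} extends the statement to arbitrary points. This is the lower bound. The upper
bound is~\eqref{eq:upper}.

For $n=2$ the two bounds coincide. For $n\ge3$ the lower bound is attained by $M_{n,m+1}$. The upper
bound is attained by the free matroid, because by the tropical Cramer rule~\cite{RST} a
tropical form of degree $m$ in $n+1$ variables can be passed through any $\binom{m+n}{n}-1$ points.
\end{proof}

\subsection{A finite model of a plane}

From now on $N$ is fixed. We call its elements lines and denote them by $\ell$, and we call its flats
of rank two points and denote them by $P$. Let $Y=X_N/\RR e_E$. It is a union of quadrants
$\{se_\ell+te_P:s,t\ge0\}$, one for each incident pair $(\ell,P)$, and we use $(s,t)$ as coordinates. The
quadrants are glued along the \emph{$\ell$-rays} $t=0$ and the \emph{$P$-rays} $s=0$. If a ray lies in $r$
quadrants, then (S2) reads
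\begin{equation}\label{eq:walls}
\sum_{P}\partial_t\psi\le m+(r-1)\,\partial_s\psi\ \text{ on an $\ell$-ray},\qquad
\sum_{\ell}\partial_s\psi\le\partial_t\psi\ \text{ on a $P$-ray},
\end{equation}
with the sums taken over these $r$ quadrants.

Fix an integer $R\ge3$. Triangulate the part $s+t\le R$ of $Y$ by the lines on which $s$, $t$ or
$s+t$ is an integer. The result is a contractible simplicial complex with vertex set $V$. We write $o$
for the origin and call $s+t=R$ the \emph{rim}. For $v\in V$, let $Q_v$ be the symmetric matrix indexed by
the neighbors of $v$ whose off-diagonal part is the adjacency matrix of the link of $v$. The diagonal
entries are as follows; up to sign, they are structure constants in the sense of~\cite{Car}.
\begin{center}
\begin{tabular}{l|c|c}
edge $vu$ & $Q_v(u,u)$ & $Q_u(v,v)$\\\hline
on an $\ell$-ray, $v$ closer to $o$ & $1-r$ & $-1$\\
on a $P$-ray, $v$ closer to $o$ & $-1$ & $1-r$\\
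on the rim, $s$ larger at $v$ & $0$ & $-1$\\
any other edge & $-1$ & $-1$
\end{tabular}
\end{center}
In each row, the sum of the two entries is minus the number of triangles containing the edge.

A \emph{class} at $v$ is an integer vector $x$ indexed by the neighbors of $v$. We write $\one_B$ for the
indicator vector of a set $B$ of neighbors, and $\one$ for the all-ones vector. Put
\[
\langle x,x'\rangle=x\cdot Q_vx',\qquad \kappa_v(u)=-2-Q_v(u,u),\qquad
\chi_v(x)=1+\tfrac12\bigl(\langle x,x\rangle-\kappa_v\cdot x\bigr).
\]
A class $x$ is \emph{effective} if $Q_v(x-z)\ge0$ for some class $z\ge0$. A real vector $h$ is \emph{nef} if
$h\ge0$ and $Q_vh\ge0$. A class that dominates an effective class is effective, and
$\langle h,x\rangle\ge0$ whenever $h$ is nef and $x$ is effective.

For $v\ne o$, the matrix $Q_v$ is the intersection matrix of a family of smooth rational curves on a smooth
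projective rational surface $S_v$.
\begin{itemize}
\item If $v$ is on no ray and not on the rim, then it is \emph{inner}. Its link is a hexagon, and we take
the six $(-1)$-curves of the toric del Pezzo surface of degree six.
\item If $v$ is on a ray or on the rim but not on both, then its link consists of two vertices joined by $r$
paths of length three, where $r=1$ on the rim. We take a Hirzebruch surface with two disjoint sections
and blow up $r$ points on one of them. The curves are the two sections and the components of the $r$
reducible fibers. A \emph{fiber} is the class formed by the two middle vertices of one path.
\item For $v=(R,0)$ we take the negative section and $r$ fibers of the first Hirzebruch surface. For
$v=(0,R)$ we take a line in the plane, blown up at $r$ of its points, together with the exceptional curves.
\end{itemize}
At $o$, consider the lattice with an orthogonal basis formed by $H$ and one vector $E_P$ for each point $P$,
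where $H^2=1$ and $E_P^2=-1$. Then $Q_o$ is the Gram matrix of the vectors $L_\ell=H-\sum_{P\ni\ell}E_P$
and $E_P$, and $\kappa_o$ records their products with $K_o=-3H+\sum_PE_P$.

Every $Q_v$ has a positive eigenvalue, and every link is connected. By the Perron-Frobenius theorem,
there is a vector $a_v$ such that all entries of $a_v$ and of $Q_va_v$ are positive.

At each vertex we single out a nef class $h_v$. It satisfies $Q_vh_v=\one_{A(v)}$ for the set $A(v)$ given
in the table below, and $\kappa_v\cdot h_v\le-2$. Here a neighbor stands for the corresponding unit vector.
\begin{center}
\begin{tabular}{l|l|l}
vertex $v$ & $h_v$ & $A(v)$\\\hline
inner vertex $(s,t)$ & $(s,t+1)$ plus $(s-1,t+1)$ & $(s\pm1,t)$\\
$(s,0)$ with $0<s<R$ & a fiber & $(s\pm1,0)$\\
$(0,t)$ with $0<t<R$ & a fiber plus $(0,t+1)$ & $(0,t-1)$ and all $(1,t)$\\
rim vertex $(s,t)$ with $s>0$ & one neighbor $(s-1,t+1)$ & $(s-1,t)$\\
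$(0,R)$ & $\one$ & $(0,R-1)$\\
$o$ & $H=L_\ell+\sum_{P\ni\ell}E_P$ & all $(1,0)$
\end{tabular}
\end{center}
The edges of the $P$-rays and the edges parallel to the $s$-axis form a spanning tree ${\cal T}$. The point of this
choice is that each member of $A(v)$ is adjacent to $v$ in ${\cal T}$.

\begin{lemma}\label{lm-local}
If $x$ is a class at $v$ with $\chi_v(x)\ge1$ and $\langle h_v,x\rangle\ge-1$, then $x$ is effective.
\end{lemma}

\begin{proof}
Let $v\ne o$, and view $x$ as a divisor on $S_v$. The divisor $K_{S_v}-x$ has negative degree on the nef class
$h_v$, so it has no sections. By the classical Riemann-Roch theorem, $x$ is linearly equivalent to an effective
divisor on $S_v$. Let $z$ record the multiplicities of our curves in this divisor. Then $Q_v(x-z)\ge0$.

Let $v=o$, and let $x$ represent the lattice vector $dH-\sum_Pm_PE_P$, so that $d=\langle h_o,x\rangle$. We have
\[
\chi_o(x)=\tfrac12(d+1)(d+2)-\tfrac12\sum_Pm_P(m_P+1).
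\]
Hence $\chi_o(x)\ge1$ excludes $d=-1$. As long as some entry $(Q_ox)_u$ is negative, decrease $x_u$ by one. This
changes $\chi_o$ by $-(Q_ox)_u-1\ge0$, and it decreases $d$ by zero or one. So $\chi_o\ge1$ and $d\ge0$ persist.
Only finitely many lattice vectors satisfy these two conditions with $d$ bounded, and $\langle a_o,x\rangle$
decreases at every step. The process therefore stops, and the original class is effective.
\end{proof}

Put $x_v=mh_v$ if $v$ lies on an $\ell$-ray (this includes $v=o$), and $x_v=0$ otherwise. For $f:V\to\ZZ$, the
\emph{piece} of $f$ at $v$ is the class
\[
\xi_v(f)=x_v+\bigl(f(u)-f(v)\bigr)_u .
\]
From the second table,
\begin{equation}\label{eq:d}
d_v(f):=\langle h_v,\xi_v(f)\rangle=\sum_{u\in A(v)}\bigl(f(u)-f(v)\bigr)+\begin{cases}m&\text{if }v=o,\\0&\text{otherwise.}\end{cases}
\end{equation}
To \emph{lower} a vertex means to decrease the value of $f$ there by one. An \emph{alignment} is a function $f$
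together with a linear order of $V$. Lowering all vertices in this order leads from $f$ to $f-1$. The
\emph{piece of the alignment} at $v$ is the piece at $v$ just before $v$ is lowered. It equals
$\xi_v(f)-\one_{B_v}$, where $B_v$ is the set of neighbors that precede $v$. The next lemma is the analogue of
the fact that the divisor of an alignment on a curve of genus $g$ has degree $g-1$.

\begin{lemma}\label{lm-euler}
Every alignment satisfies $\sum_{v}\chi_v\bigl(\xi_v(f)-\one_{B_v}\bigr)=\binom{m+2}{2}$.
\end{lemma}

\begin{proof}
For a function $G$ on the edges, let $G_v$ be the vector of its values on the edges at $v$. Write
$\xi_v=\xi_v(f)=x_v+y_v$. Since $y_v(u)=-y_u(v)$, we have
\begin{equation}\label{eq:anti}
\sum_vy_v\cdot G_v=0\qquad\text{for every }G.
\end{equation}
There are functions $D$, $K$ and $G$ on the edges with $D_v=Q_vx_v$, $K_v=\kappa_v+Q_v\one$ and $G_v=Q_v\xi_v$ for all $v$.
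Indeed, $D$ equals $m$ on the $\ell$-rays and zero elsewhere, and $K$ is the number of triangles containing
the edge minus two. The value of $G-D$ on an edge $vu$ is $Q_v(u,u)f(u)+Q_u(v,v)f(v)$ plus the sum of $f$ over the
common neighbors of $v$ and $u$.

Expanding the quadratic function $\chi_v$, we get
\[
\chi_v(\xi_v-\one_{B_v})=\chi_v(-\one_{B_v})+\tfrac12\,\xi_v\cdot(G_v-\kappa_v)-\one_{B_v}\cdot G_v .
\]
The first term equals $1-|B_v|$ plus the number of edges of the link inside $B_v$. Summing it over $v$ counts each
simplex once at its last vertex, with a sign, and gives the Euler characteristic $1$. Moreover,
$\sum_v\one_{B_v}\cdot G_v$ is the sum of all values of $G$, which is $\frac12\sum_v\xi_v\cdot Q_v\one$. The total is therefore
\[
1+\tfrac12\sum_v\xi_v\cdot(G_v-K_v)=1+\tfrac12\sum_vx_v\cdot(D_v-K_v),
\]
where we used~\eqref{eq:anti} and $\sum_vx_v\cdot Q_vy_v=\sum_vy_v\cdot D_v=0$. Let $\lambda$ be the number of lines.
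The origin contributes $m(m+3-\lambda)$ to the last sum, each of the $\lambda$ vertices $(R,0)$ contributes $m$, and
all other vertices contribute zero. So the total is $1+\frac12(m^2+3m)$.
\end{proof}

Now let $W$ be a set of inner vertices. A class $x$ at $v$ is \emph{good} if it is effective and, in case
$v\in W$, also $Q_vx\ne0$. At an inner vertex we have $Q_v\one=\one=-\kappa_v$. So an effective class there has $Q_vx\neq0$ if
and only if $\langle\one,x\rangle>0$, and $Q_vx=0$ implies $\chi_v(x)=1$. In particular, a class that dominates a good class is
good.

\begin{lemma}\label{lm-good}
If $|W|<\binom{m+2}{2}$, then there is a function $f:V\to\ZZ$ all of whose pieces are good.
\end{lemma}

\begin{proof}
Suppose not. We first find an alignment with no good piece, by an argument familiar from
chip-firing~\cite{Tardos}. Start with $f=0$, scan the vertices cyclically, and lower each vertex whose current piece
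is not good. The process never stops. If $v$ were lowered finitely often and one of its neighbors infinitely often, then
$\langle a_v,\xi_v(f)\rangle$ would tend to $-\infty$, and $v$ would be lowered again. Hence every vertex is lowered
infinitely often. Stop at a moment when each vertex has been lowered, and order the vertices by the time of their last
lowering. With the current function increased by one, this order is an alignment. Its piece at $v$ is dominated
by the piece that $v$ had just before its last lowering, so it is not good.

Write this alignment as $g_0\ge g_1\ge\dots\ge g_{|V|}=g_0-1$, where $g_i$ arises from $g_{i-1}$ by lowering $v_i$. We
now modify it so that Lemma~\ref{lm-local} applies to all pieces. Call $f$ \emph{stable} if $d_v(f)\ge0$ for all $v$.
By~\eqref{eq:d}, constant functions are stable and the maximum of two stable functions is stable. Let $f_i$ be the
largest stable function with $f_i\le g_i$. Then $f_{|V|}=f_0-1$. We claim that $f_i$ can be reached from $f_{i-1}$ by
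lowering vertices one at a time, in such a way that at each step the piece at the lowered vertex $v$ is not good and $d_v\ge-1$.

If $f_{i-1}\le g_i$, then $f_i=f_{i-1}$. Otherwise $f_{i-1}(v_i)=g_{i-1}(v_i)$, and so
$\xi_{v_i}(f_{i-1})\le\xi_{v_i}(g_{i-1})$. This piece is not good and has $d_{v_i}\ge0$. Lower $v_i$. Then, as long as there is
a vertex $v$ with $d_v<0$ that has not been lowered in this round, lower it. Such a vertex has a lowered member of
$A(v)$, so the lowered vertices always form a subtree of ${\cal T}$. A vertex outside a subtree has at most one
neighbor in it. Hence $d_v=-1$ when $v$ is lowered, and its piece is not effective.

When the round ends, the resulting function $f$ is stable. Indeed, at a lowered vertex none of the differences
in~\eqref{eq:d} is smaller than it was for $f_{i-1}$, and the other vertices satisfy $d_v\ge0$ by the stopping rule. Since
$f\le g_i$, we get $f\le f_i$. Conversely, the current function dominates $f_i$ throughout the round. This holds after the first step, and
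a vertex at which the current function agrees with $f_i$ has $d_v\ge d_v(f_i)\ge0$ and is not lowered. So $f=f_i$, and the claim holds.

The rounds together lead from $f_0$ to $f_0-1$, so they lower each vertex exactly once. They form an alignment in which no piece
is good and every piece has $d_v\ge-1$. By Lemma~\ref{lm-local}, a piece with $\chi_v\ge1$ is effective. As it is not good, we must
have $v\in W$ and $\chi_v=1$. Lemma~\ref{lm-euler} now gives $\binom{m+2}{2}\le|W|$, a contradiction.
\end{proof}

\subsection{From the finite model to the plane}

The finite model yields concavity only along the lines of the grid. Integrality of the slopes makes up for this.

\begin{lemma}\label{lm-convex}
Let $g$ be a continuous function on a quadrant. If its restriction to every horizontal and every vertical half-line is convex and
piecewise linear with integer slopes, then $g$ is convex.
\end{lemma}

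\begin{proof}
Suppose that $g$ lies above a chord at some point. By continuity we may take the chord in the interior of the quadrant. Choose affine coordinates
$(\alpha,\beta)$ in which the chord joins $(0,0)$ to $(1,0)$, and let $l$ be an affine function that agrees with $g$ at these two points. Put
$\theta=l+\epsilon\alpha(1-\alpha)+C\beta^2$. Choose first $\epsilon>0$ small, then $\eta>0$ small, and then $C$ large. The maximum of $g-\theta$ on
$[0,1]\times[-\eta,\eta]$ is then attained at an interior point $p$. After adding a constant, the non-convex quadratic polynomial $\theta$ touches
$g$ from above at $p$.

A convex piecewise linear function of one variable is affine near a point where a smooth function touches it from above. Thus $g$ is affine
near $p$ on the horizontal and on the vertical line through $p$, and the gradient of $\theta$ at $p$ is an integer vector. Subtract the tangent
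plane of $\theta$ at $p$ from both $g$ and $\theta$, and move $p$ to the origin of the coordinates $(s,t)$. Near the origin we now have $g(0,t)=0$ and $g(s,t)\le C'(s^2+t^2)$.

Let $\rho$ be small and $|t|\le\rho$. On $[-2\rho,2\rho]$ the convex function $g(\cdot,t)$ vanishes at $0$ and is at most $5C'\rho^2$, so it is also at
least $-5C'\rho^2$. Its slopes on $[-\rho,\rho]$ are therefore at most $10C'\rho<1$ in absolute value. Being integers, they vanish. So $g=0$ near the
origin, and $\theta$ has a local minimum there. This is impossible for a non-convex quadratic polynomial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-plane}]
Let $p_1,\dots,p_b\in Y$ be the given points, and let $q$ be a large multiple of their denominators. Apply Lemma~\ref{lm-good} with $R=q^2$ and
$W=\{qp_1,\dots,qp_b\}$. Let $f$ be the resulting function, normalized by $f(o)=0$, and put $\psi_q=-f$, extended linearly over the triangles. An
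\emph{increment} is the change of $\psi_q$ along a horizontal or vertical edge in the direction of increasing $s$ or $t$. Every piece of $f$ has a
non-negative product with every nef class. This gives the following inequalities.
\begin{enumerate}
\item[(i)] The increments do not increase along any horizontal or vertical line of the grid, and the last increment on a horizontal line is
non-negative. For horizontal lines this is $d_v\ge0$. For vertical lines, use the nef class $(s-1,t+1)$ plus $(s-1,t)$ at inner vertices, and a fiber on
the $P$-rays.
\item[(ii)] The increments of the $\ell$-rays at $o$ sum to at most $m$. The horizontal increments at a vertex $(0,t)$ with $0<t<R$ sum to at most the
preceding increment of the $P$-ray, and the last increment of a $P$-ray is non-negative. Again this is $d_v\ge0$.
\item[(iii)] The vertical increments at a vertex $(s,0)$ with $0<s<R$ sum to at most $m$ plus $r-1$ times the preceding increment of the $\ell$-ray. Here we use the
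nef class formed by $(s+1,0)$ and $r-1$ fibers.
\item[(iv)] The first increment of a $P$-ray is at most $m$. Indeed, the nef class $H-E_P$ at $o$ shows that this increment and the first increments of the
$\ell$-rays with $\ell\notin P$ sum to at most $m$, and the latter are non-negative by (i).
\end{enumerate}
By (i), (ii) and (iv), all horizontal increments and all increments on the $P$-rays lie in $[0,m]$. Hence $0\le\psi_q(s,t)\le m(s+t)$. If the vertical increment
at $(s,t)$ is negative, then by (i) the value of $\psi_q$ at the rim above it is at most $m(s+t)-(R-s-t)$. So the vertical increments are non-negative in
the region $s+t<R/(m+1)$, and by (i), (iii) and (iv) they are bounded there independently of $q$.

Consequently, a subsequence of the functions $x\mapsto\psi_q(qx)/q$ converges locally uniformly on all of $Y$ to a function $\psi\ge0$. On every horizontal or vertical
half-line, $\psi$ is a limit of concave functions with slopes in a fixed finite set of integers, so it is a function of the same kind. By Lemma~\ref{lm-convex}, $\psi$ is concave on
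each quadrant. Its gradient takes finitely many integer values, and so it satisfies (S1).

Consider a general point of a ray. For large $q$, near the corresponding vertices, the increments of $\psi_q$ along the ray equal the slope of $\psi$, and the transversal
increments at the ray are at least the corresponding slopes of $\psi$. This follows from (i) and integrality. Hence (ii) and (iii) imply~\eqref{eq:walls}. Extending $\psi$ to $X_N$ by
$\psi(x+te_E)=\psi(x)+mt$, we obtain a section of degree $m$.

Finally, suppose that $\psi$ is affine near some $p_i$. For the same reason, when $q$ is large, all increments of $\psi_q$ near $v=qp_i$ equal the slopes of $\psi$. Then $f$ is affine on the
hexagon around $v$, and $Q_v\xi_v(f)=0$. This contradicts the goodness of the piece at $v\in W$. So $\psi$ passes through $p_1,\dots,p_b$.
\end{proof}

Theorem~\ref{thm-bounds} gives the best inequality that holds for all matroids of a given rank. It would be interesting to know which matroids
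satisfy $h^0(M,m)=\binom{m+n}{n}$ for all $m$, and whether $h^0(M,m)/m^n$ always converges. Our results concern the rank defined by interpolation. They do not
rule out a Riemann-Roch theorem in higher dimensions for a different invariant, but an invariant that satisfies~\eqref{eq:arr} for $n\ge3$ cannot be bounded above by any
constant multiple of $h^0$.

\end{document}
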